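\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem*{mainD}{Corollary D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\la}{\lambda}
\newcommand{\sts}{\mathsf s}
\newcommand{\stt}{\mathsf t}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ann}{Ann}

\title[Existence and non-existence of integral cellular bases]{Existence and non-existence of integral cellular bases\\ of Hecke algebras of complex reflection groups}
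\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generic Hecke algebra of type $G(\ell,p,n)$ is cellular if and only if $\gcd(p,n)\leq2$, in which case every charge gives an integral cellular basis. In the remaining cases cellularity usually fails already over $\CC$. We also prove cellularity, at all complex parameters, for $31$ of the $34$ exceptional groups.
\end{abstract}

\maketitle

\section*{Introduction}

Cellular bases \cite{GL} of Hecke algebras have two classical sources. For real reflection groups they come from Kazhdan--Lusztig theory \cite{Geck}. For the groups $G(\ell,1,n)$ they come from tableaux. Building on Hu--Mathas \cite{HM} and Webster \cite{Web}, Bowman \cite[Theorem A]{Bow} showed that the Hecke algebra of type $G(\ell,1,n)$ has an integral cellular basis for every charge. Beyond these two families, the general results give weaker structures: skew cellular bases in type $G(\ell,p,n)$ \cite{HMR}, and standard bases, which involve no involution, for arbitrary groups \cite{BT}. In this paper we find the exact range of the infinite series to which Bowman's theorem extends.

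Let $\ell=dp$ and $n\geq3$, and let $\omega$ be a primitive $p$th root of unity. Put
\[
R=\ZZ[\omega,1/p][q^{\pm1},z_0^{\pm1},\dots,z_{d-1}^{\pm1}].
\]
Let $H_n$ be the Ariki--Koike algebra over $R$ with parameters $q$ and $Q_{ap+j}=\omega^jz_a$, for $0\leq a<d$ and $0\leq j<p$. The group $\Gamma$ of $p$th roots of unity acts on $H_n$ by rescaling $T_0$ and fixing the other generators. The fixed-point algebra $H_{p,n}$ is the generic Hecke algebra of type $G(\ell,p,n)$ \cite{Ar,RR}. Each charge $s\in\ZZ^d$ defines an order $\prec_s$ on its irreducible representations, which we describe in Section~\ref{sec1}.

\begin{mainA}
Suppose that $\gcd(p,n)\leq2$. For every charge $s\in\ZZ^d$, the algebra $H_{p,n}$ has an $R$-basis which is cellular with respect to $\prec_s$.
\end{mainA}

The case $p=1$ is the generic form of Bowman's theorem. By base change, Theorem A applies to all non-zero parameters over any field containing a primitive $p$th root of unity. In particular the decomposition matrices are unitriangular for each of the orders $\prec_s$.

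Our main result is the converse. It places no restriction on the involution, the poset or the basis.

\begin{mainB}
Suppose that $\gcd(p,n)\geq3$. Let $\zeta\in\CC$ be a primitive $n$th root of unity and specialise $z_a=2^a$.
\begin{itemize}
\item[$(i)$] For $q=\zeta e^t$, the algebra $H_{p,n}\otimes_R\CC[[t]]$ is not cellular.
\item[$(ii)$] If $n$ is neither a prime nor $4$, then for $q=\zeta$ the algebra $H_{p,n}\otimes_R\CC$ is not cellular.
\end{itemize}
\end{mainB}

Thus \emph{$H_{p,n}$ is cellular if and only if $\gcd(p,n)\leq 2$}. The answer is the same if one extends the coefficients to $\CC$ and adjoins roots of the parameters, since the resulting ring still maps to $\CC[[t]]$. The smallest example in part $(ii)$ is the complex Hecke algebra of $G(3,3,6)$ at a primitive sixth root of unity. The obstruction is a configuration of points in a projective space which a cellular involution would have to carry to its complex conjugate. When $\gcd(p,n)=3$ it is a non-real cross-ratio.

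The condition $\gcd(p,n)\leq2$ has a meaning for every group. Following Caselli \cite{Cas}, call a complex reflection group $W$ {\sf involutory} if it has an anti-involution $w\mapsto w^\top$ such that each irreducible representation carries a non-degenerate symmetric form with $(wx,y)=(x,w^\top y)$.

\begin{mainC}
Let $W$ be involutory, and let $\OO$ be the completion at any point of the ring of complex Laurent polynomials in the parameters of its Hecke algebra. Then the Hecke algebra of $W$ over $\OO$ is cellular. Each Cherednik parameter lying over the given point yields a cellular structure, whose cell modules are the images of the costandard modules under the {\sf KZ} functor.
\end{mainC}

\begin{mainD}
Let $W$ be an irreducible complex reflection group other than $G_{27}$, $G_{29}$ and $G_{34}$. The Hecke algebra of $W$ over $\CC[[t]]$ is cellular for all invertible parameters if and only if $W$ is not of the form $G(\ell,p,n)$ with $\gcd(p,n)\geq3$.
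\end{mainD}

We do not decide the three excluded groups. Nor do we decide whether the complex algebra in Theorem~B$(ii)$ is cellular when $n$ is a prime or $4$. Our bases are ungraded, as we work with generic parameters.

\smallskip
\noindent{\bf Antecedents:}
\begin{itemize}
\item {\sf Clifford theory.} Rostam \cite[\S5.2]{Ros} proved that the specialised algebras of type $G(\ell,p,n)$ are graded cellular when $\gcd(p,n)=1$. He also showed that one particular basis fails to be ``adapted'' cellular in certain other cases. Hu--Mathas--Rostam \cite{HMR} proved that the specialised algebras are always graded skew cellular, and graded cellular when $p=2$. The use of a shift-invariant order and of averaging over $\Gamma$ comes from these papers. What Theorem A adds is the generic ground ring together with an arbitrary charge. Theorem B shows that the word ``skew'' cannot be removed from \cite{HMR}. We know of no earlier example of a non-cellular Hecke algebra of a complex reflection group over $\CC$.
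\item {\sf Category $\mathcal O$.} Bellamy--Thiel \cite{BT}, extending \cite{AST}, proved the case of Theorem C in which $W$ is real and the ground ring is $\CC$. Our proof follows their strategy. The additional points are a duality for involutory groups and the passage to the deformed algebra.
\end{itemize}

\section{Cellular algebras and weighted combinatorics}\label{sec1}

\subsection{Cellular algebras}
We use the definition of \cite{GL}. A cellular basis $\{C^\la_{\sts\stt}\}$ comes with an anti-involution satisfying $(C^\la_{\sts\stt})^*=C^\la_{\stt\sts}$, and the cells in any upward closed set span an ideal. The element $C^\la_{\sts\stt}$ acts on the cell module $S^\la$ by $x\mapsto\langle C_\stt,x\rangle C_\sts$, where $\langle\,,\rangle$ is the cell form. Cellularity is preserved by base change.

Over a field, every simple module has a non-degenerate form for which $*$ is the adjoint, so $*$ preserves its annihilator. If the algebra is semisimple, then the cell modules are the simple modules. In that case the cells in an upward closed set span the sum of the corresponding Wedderburn components.

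\begin{lem}\label{idem}
Let $A$ be a cellular algebra over $\OO=\CC$ or $\CC[[t]]$, let $K$ be the fraction field of $\OO$, and let $E_1,\dots,E_m\in A$ be orthogonal idempotents. There is an $\OO$-linear anti-automorphism $\theta$ of $A$ which fixes each $E_i$ and preserves the annihilator of each simple $A_K$-module.
\end{lem}

\begin{proof}
Add $1-\sum E_i$ to the list. The involution $*$ preserves each matrix factor of $A/\rad A$, and it preserves ranks in each factor. Hence $AE_i^*\cong AE_i$ for all $i$, so there is a unit $u$ with $uE_i^*u^{-1}=E_i$ for all $i$. Take $\theta(x)=ux^*u^{-1}$.
\end{proof}

\subsection{Seminormal forms}
The Ariki--Koike algebra $H_n$ with invertible parameters $q,Q_0,\dots,Q_{\ell-1}$ is generated by $T_0,\dots,T_{n-1}$. The relations are the type $B$ braid relations together with
\[
\textstyle\prod_m(T_0-Q_m)=0,\qquad (T_k-q)(T_k+1)=0\quad(k\geq1).
\]
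Let $*$ be the anti-involution fixing the generators. The elements $X_1=T_0$ and $X_{k+1}=q^{-1}T_kX_kT_k$ commute, and symmetric polynomials in them are central. Put
\[
\alpha(x,y)=\frac{(q-1)y}{y-x},\qquad \beta(x,y)=1+\alpha(x,y)=\frac{qy-x}{y-x}.
\]
The {\sf $q$-content} of the box $(r,c,m)$ in row $r$, column $c$ and component $m$ is $q^{c-r}Q_m$.

We call parameters in a field {\sf separated} if $q$ is not a root of unity and the $Q_m$ lie in distinct cosets of $q^\ZZ$. In this case $H_n$ is split semisimple \cite{AK,RR}. Its simple modules $V^\la$ are indexed by the $\ell$-partitions of $n$, and $V^\la$ has a basis indexed by the standard $\la$-tableaux with
\begin{equation}\label{semi}
X_kv_\stt=c_kv_\stt,\qquad T_kv_\stt=\alpha(c_k,c_{k+1})v_\stt+\beta(c_k,c_{k+1})v_{s_k\stt}.
\end{equation}
Here $c_k$ is the $q$-content of the box of $\stt$ containing $k$, and $v_{s_k\stt}=0$ if $s_k\stt$ is not standard. The module $V^\la$ is determined by its central character, that is, by the multiset of $q$-contents of $\la$.

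\subsection{Charges}
Let $\sigma\in\ZZ^\ell$. Write $\mu\leq_\sigma\la$ if there is a bijection from the boxes of $\la$ to those of $\mu$ which does not increase the quantity $\sigma_m+c-r-m/\ell$. We shall use the following form of the theorem of Webster and Bowman.

\begin{thm}[{\cite[Theorem 2.24]{Web}, \cite[\S8]{Bow}}]\label{WB}
For each $\sigma\in\ZZ^\ell$, the algebra $H_n$ over $\ZZ[q^{\pm1},Q_0^{\pm1},\dots,Q_{\ell-1}^{\pm1}]$ has a basis $\{C^\la_{\sts\stt}\}$ which is cellular with respect to $*$ and $\leq_\sigma$. Over the fraction field, the cell module $S^\la$ becomes $V^\la$.
\end{thm}

Now fix $s\in\ZZ^d$ and take $\sigma_{ap+j}=s_a$. We say that the components $ap+j$ and $ap+j'$ are {\sf tied}. The {\sf position} of a box $(r,c,ap+j)$ is $s_a+c-r-a/d$; it determines both $a$ and $c-r$.

Write $\mu\preceq_s\la$ if some bijection from the boxes of $\la$ to those of $\mu$ does not increase positions. Write $\mu\sim\la$ if the two multisets of positions agree. Then $\preceq_s$ is a partial order on $\sim$-classes, and $\mu\leq_\sigma\la$ implies $\mu\preceq_s\la$. Let $\underline\la=(|\la^{(0)}|,\dots,|\la^{(\ell-1)}|)$. We note that
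\begin{equation}\label{size}
\mu<_\sigma\la\ \text{ and }\ \mu\sim\la\quad\Longrightarrow\quad\underline\mu\neq\underline\la.
\end{equation}
Indeed, the bijection must preserve positions, so it weakly increases the component index of each box, and it strictly increases at least one.

Multiplication of the parameters $\omega^jz_a$ by $\Gamma$ permutes the tied components freely. Hence $\Gamma$ acts on $\ell$-partitions and preserves every $\sim$-class. The stabiliser $\Gamma_\la$ has order dividing $\gcd(p,n)$. When $\gcd(p,n)\leq2$, our cells will be indexed by the orbits with trivial stabiliser, together with two copies of each remaining orbit. We order them by the strict order $\prec_s$ on their classes.

\section{The many integral cellular bases in type $G(\ell,p,n)$}

The order $\leq_\sigma$ is not $\Gamma$-invariant, because it breaks ties. We first show that the tie-breaking is irrelevant.

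\subsection{Splitting the cell layers}
Let $R'$ be obtained from $\ZZ[q^{\pm1},Q_0^{\pm1},\dots,Q_{\ell-1}^{\pm1}]$ by inverting $Q_m-Q_{m'}$ for all distinct tied $m,m'$. Since $\prod_{j=1}^{p-1}(1-\omega^j)=p$, the ring $R$ is an $R'$-algebra.

\begin{lem}\label{codim}
Let $\mathfrak p$ be a height one prime of $R'$. If $\la\sim\mu$ and $\underline\la\neq\underline\mu$, then the multisets of $q$-contents of $\la$ and $\mu$ are different modulo $\mathfrak p$.
\end{lem}

\begin{proof}
Let $M\cong\ZZ^{\ell+1}$ be the group of monomials in $q$ and the $Q_m$, and let $N$ be the subgroup of those congruent to $1$ modulo $\mathfrak p$. If $\mathfrak p$ contains a rational prime then $N$ is trivial. Otherwise $R'/\mathfrak p$ has transcendence degree $\ell$ over $\mathbb Q$. So in all cases $N$ has rank at most one.

Suppose the multisets agree. As $\underline\la\neq\underline\mu$, the group $N$ contains an element $q^kQ_m/Q_{m'}$ with $m\neq m'$. This element is primitive in $M$, so it generates $N$. Put
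\[
f_i=\sum_{(r,c)\in\la^{(i)}}q^{c-r}-\sum_{(r,c)\in\mu^{(i)}}q^{c-r}.
\]
Then $\sum_if_iQ_i=0$ in $\ZZ[M/N]$. Hence $f_i=0$ for $i\neq m,m'$, and $f_m+q^kf_{m'}=0$.

The relation $\la\sim\mu$ says that $\sum_jf_{ap+j}=0$ for each $a$. If $m$ and $m'$ are not tied, this gives $f_m=f_{m'}=0$. If they are tied, it gives $f_{m'}=-f_m$, so $(1-q^k)f_m=0$; here $k\neq0$ because $Q_m-Q_{m'}$ is a unit. Thus every $f_i$ vanishes. Setting $q=1$ gives $\underline\la=\underline\mu$, a contradiction.
\end{proof}

For a $\sim$-class $\mathcal C$, let $H_n^{\succeq\mathcal C}$ and $H_n^{\succ\mathcal C}$ be the ideals spanned by the cells in classes $\succeq_s\mathcal C$ and $\succ_s\mathcal C$ respectively. Their quotient $J_{\mathcal C}$ is a free lattice in $\bigoplus_{\la\in\mathcal C}\End(V^\la)$. We identify $x\otimes y\in S^\la\otimes S^\la$ with the operator $\langle y,-\rangle x$, so that $*$ exchanges the two factors.

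\begin{prop}\label{split}
Over $R'$ we have $J_{\mathcal C}=\bigoplus_{\la\in\mathcal C}S^\la\otimes S^\la$.
\end{prop}

\begin{proof}
Let $\pi_\la$ be the projection onto the sum of the $\End(V^\nu)$ with $\nu\in\mathcal C$ and $\underline\nu=\underline\la$. Fix a height one prime $\mathfrak p$. For $\nu,\mu\in\mathcal C$ with $\underline\nu\neq\underline\mu$, Lemma~\ref{codim} gives a central element over $R'_{\mathfrak p}$ which acts as $1$ on $V^\nu$ and as $0$ on $V^\mu$. Multiplying these over all such $\mu$ gives an element $y_\nu$. Then $1-\prod_{\underline\nu=\underline\la}(1-y_\nu)$ acts as $\pi_\la$, so $\pi_\la$ preserves $(J_{\mathcal C})_{\mathfrak p}$. As $R'$ is normal and $J_{\mathcal C}$ is free, $\pi_\la$ preserves $J_{\mathcal C}$.

The element $C^\la_{\sts\stt}\in J_{\mathcal C}$ has components only in the $\End(V^\nu)$ with $\nu\geq_\sigma\la$. By \eqref{size}, $\pi_\la(C^\la_{\sts\stt})$ is its $\la$-component, which is $C_\sts\otimes C_\stt$. The difference $C^\la_{\sts\stt}-C_\sts\otimes C_\stt$ lies in $J_{\mathcal C}$ and in the span of the cells $\nu>_\sigma\la$. So the elements $C_\sts\otimes C_\stt$ arise from the cellular basis by a unitriangular change of basis.
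\end{proof}

This decomposition survives base change to $R$. The parameters are separated over the fraction field of $R$, and comparing central characters shows that $S^\la$ is still a lattice in $V^\la$. The group $\Gamma$ permutes the Wedderburn components according to its action on $\ell$-partitions. The ideals $H_n^{\succeq\mathcal C}$ and $H_n^{\succ\mathcal C}$ are the intersections of $H_n$ with $\Gamma$-stable sums of these components. Therefore $\Gamma$ preserves both ideals and permutes the summands of $J_{\mathcal C}$.

\subsection{Split representations}

\begin{lem}\label{two}
Suppose that $\Gamma_\la=\{\pm1\}$. Over $R$ there is a decomposition $S^\la=S_+^\la\oplus S_-^\la$ into $R$-free $H_{p,n}$-modules such that
\[
(S^\la\otimes S^\la)^{\Gamma_\la}=(S^\la_+\otimes S^\la_+)\oplus(S^\la_-\otimes S^\la_-).
\]
\end{lem}

\begin{proof}
Write $m\mapsto\overline m$ for the action of $-1$ on components. We first work over $R_1=R'/(Q_m+Q_{\overline m}:0\leq m<\ell)$. This is a localisation of a Laurent polynomial ring over $\ZZ$, so it is a unique factorisation domain. It contains $1/2$, it maps to $R$, and its parameters are separated. The automorphism $\tau:T_0\mapsto-T_0$ is defined over $R_1$, and it preserves $S^\la\otimes S^\la$ by the argument above.

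Let $\overline\stt$ be obtained from $\stt$ by exchanging the fillings of $m$ and $\overline m$ for every $m$. Define $\iota(v_\stt)=v_{\overline\stt}$. By \eqref{semi}, $\tau$ acts on $\End(V^\la)$ as conjugation by $\iota$. Since $\tau$ commutes with $*$, the form $\langle\iota x,\iota y\rangle$ is invariant. So it equals $u\langle x,y\rangle$ for a scalar $u$, and $u=\pm1$ because $\iota^2=1$.

We claim that $u=1$. The $v_\stt$ are orthogonal, and self-adjointness of $T_k$ gives
\[
\beta(c_k,c_{k+1})\langle v_{s_k\stt},v_{s_k\stt}\rangle=\beta(c_{k+1},c_k)\langle v_\stt,v_\stt\rangle.
\]
If $k$ and $k+1$ lie in different components, both factors $\beta$ take the value $1$ at $q=1$. Choose $\stt$ so that the entries in each component increase in row-reading order. Then $\overline\stt$ has the same property, so it is reached from $\stt$ by transpositions of consecutive entries lying in different components. Hence $u$ takes the value $1$ at $q=1$, which proves the claim.

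It follows that $\tau(x\otimes y)=\iota x\otimes\iota y$. Taking $x=y=C_\sts$ shows that the squares of the matrix entries of $\iota$ in the basis $\{C_\sts\}$ lie in $R_1$. By normality, $\iota$ preserves $S^\la$. Its eigenspaces $S^\la_\pm$ are projective, and have trivial determinant because $R_1$ is a unique factorisation domain.

Now change base to $R$. The eigenspaces are $H_{p,n}$-stable and the displayed formula holds. Finitely generated projective modules over a Laurent polynomial ring over a Dedekind domain are extended from that domain \cite{Swan}. Such a module is free if its determinant is trivial, so $S^\la_\pm$ are free.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose a representative $\la$ of each $\Gamma$-orbit. Let $S$ run over the modules $S^\la$ with $|\Gamma_\la|=1$ and $S^\la_\pm$ with $|\Gamma_\la|=2$, and choose an $R$-basis of each $S$. Since $p$ is invertible, taking $\Gamma$-invariants is exact. Projection onto the chosen summands gives isomorphisms of $H_{p,n}$-bimodules
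\[
(H_n^{\succeq\mathcal C})^\Gamma/(H_n^{\succ\mathcal C})^\Gamma\cong J_{\mathcal C}^\Gamma\cong\bigoplus_\la(S^\la\otimes S^\la)^{\Gamma_\la}=\bigoplus_SS\otimes S,
\]
where $\la$ and $S$ range over those belonging to $\mathcal C$.

The cellular basis of $H_n$ provides a linear section $\varsigma:J_{\mathcal C}\to H_n^{\succeq\mathcal C}$ commuting with $*$. For basis vectors $x,y$ of $S$, set
\[
A^S_{xy}=\frac1{|\Gamma_\la|}\sum_{\gamma\in\Gamma}\gamma\bigl(\varsigma(x\otimes y)\bigr)\in H_{p,n}.
\]
This element maps to $x\otimes y$ under the isomorphisms above, and $(A^S_{xy})^*=A^S_{yx}$. The $A^S_{xy}$ therefore form a basis of $H_{p,n}$. The bimodule isomorphisms give the cellular multiplication rule modulo $(H_n^{\succ\mathcal C})^\Gamma$, which is spanned by the basis elements in higher classes.
\end{proof}

\section{The obstruction to cellularity}

Both parts of Theorem B reduce to the following statement.

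\begin{lem}\label{frame}
Let $\eta$ be a primitive $r$th root of unity, with $r\geq3$. Consider the vector space with basis $\{\delta_s:0\neq s\in\ZZ/r\}$, and put $f_\kappa=\sum_{s\neq0}\eta^{\kappa s}\delta_s$ for $\kappa\in\ZZ/r$. No linear automorphism preserves $\CC\delta_1$ and maps $\CC f_\kappa$ to $\CC f_{-\kappa}$ for every $\kappa$.
\end{lem}

\begin{proof}
The $f_\kappa$ span the space, and up to scalar their only linear relation is $\sum_\kappa f_\kappa=0$. So if $f_\kappa\mapsto u_\kappa f_{-\kappa}$, then all the scalars $u_\kappa$ are equal. The map is then a multiple of $\delta_s\mapsto\delta_{-s}$, which does not preserve $\CC\delta_1$.
\end{proof}

\subsection{Words and intertwiners}
Let $\OO=\CC[[t]]$ or $\CC$, where $t=0$ in the second case. Put $q=\zeta e^t$ and $z_a=2^a$, and write $B=H_n\otimes_R\OO$ and $A=B^\Gamma=H_{p,n}\otimes_R\OO$.

The commutative algebra $\OO[X]\subseteq B$ generated by the $X_k$ contains orthogonal idempotents, indexed by sequences in $(\CC^\times)^n$, which project onto the generalised eigenspaces modulo $t$. Some of them are zero. The group $\Gamma$ permutes them through its free scaling action on sequences.

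A {\sf word} is an ordering $i=(i_1,\dots,i_n)$ of the elements of $\ZZ/n$. Let $e(i)$ be the idempotent of the sequence $(\zeta^{i_1},\dots,\zeta^{i_n})$. The letters of a word are distinct, so we can define the usual intertwiners
\[
\varphi_ke(i)=\bigl(T_k-\alpha(X_k,X_{k+1})\bigr)e(i)\in e(s_ki)Be(i).
\]
They satisfy the braid relations, together with
\[
\varphi_kf=s_k(f)\varphi_k\quad(f\in\OO[X]),\qquad\varphi_k^2=\beta(X_k,X_{k+1})\beta(X_{k+1},X_k).
\]
For words $i,j$, let $\varphi_{j,i}\in e(j)Be(i)$ be the product of intertwiners along a reduced expression taking $i$ to $j$. Since $B$ is spanned by the $T_w\OO[X]$, we have
\begin{equation}\label{span}
Be(i)=\bigoplus_je(j)Be(i),\qquad e(j)Be(i)=\varphi_{j,i}\,\OO[X].
\end{equation}
Moreover $\varphi_{l,j}\varphi_{j,i}$ equals $\varphi_{l,i}$ times one factor $\beta(X_a,X_b)\beta(X_b,X_a)$ for each pair of letters which is exchanged twice, where $a,b$ are the places of these letters in $i$.

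Put
\[
D(i)=\{b\in\ZZ/n: b+1\text{ precedes }b\text{ in }i\}.
\]
Every proper non-empty subset of $\ZZ/n$ occurs, since it describes an acyclic orientation of the $n$-cycle. For distinct $a,b\in\ZZ/n$, the scalar $\beta(\zeta^a,\zeta^b)$ is a unit unless $a=b+1$, in which case it is $t$ times a unit.

Let $M$ be the free $\OO$-module with basis $\{v_i\}$ indexed by all words. The formulas \eqref{semi}, with $c_k=\zeta^{i_k}$, make $M$ a module for the affine Hecke algebra. Indeed, over $\CC((t))$ they give the module $V^{((1),\dots,(1))}$ with parameters $\zeta^a$, and their coefficients lie in $\CC[[t]]$. We have
\begin{equation}\label{val}
\varphi_{j,i}v_i=(\text{unit})\cdot t^{|D(i)\setminus D(j)|}\,v_j,
\end{equation}
with the convention $t^0=1$ when $t=0$.

Finally, let $G=\{g\in\ZZ/n:\zeta^g\in\Gamma\}$. This group acts on words by adding $g$ to every letter, and $D(i+g)=D(i)+g$. Put
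\[
\Tr(x)=\sum_{\gamma\in\Gamma}\gamma(x),\qquad E(i)=\Tr e(i),\qquad\Phi_{j,i}=\Tr\varphi_{j,i}.
\]
The function $\alpha$ is homogeneous of degree zero, so $\Phi_{j+g,i+g}=\Phi_{j,i}$ for $g\in G$. The idempotents $E(i)$ and $E(j)$ are equal if $j\in i+G$, and orthogonal otherwise. As $\Gamma$ acts freely on sequences,
\begin{equation}\label{trace}
E(j)AE(i)=\bigoplus_{g\in G}\Tr\bigl(e(j+g)Be(i)\bigr),\qquad\Tr(x)\Tr(y)=\Tr(xy)
\end{equation}
for $x\in e(l)Be(j)$ and $y\in e(j)Be(i)$.

\subsection{The specialised algebra}
In this subsection $\OO=\CC$. Let $J=\rad A$. We have $J=A\cap\rad B$, since this intersection is nilpotent and the quotient $(B/\rad B)^\Gamma$ is semisimple. Write $\partial(i,j)$ for the size of the symmetric difference of $D(i)$ and $D(j)$.

\begin{lem}\label{radical}
Let $i,j,l$ be words.
\begin{itemize}
\item[$(a)$] We have $\Phi_{j,i}\in J^{\partial(i,j)}$ and $\Tr(e(j)Be(i))\subseteq\CC\Phi_{j,i}+J^{\partial(i,j)+1}$.
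\item[$(b)$] If $\partial(i,l)=\partial(i,j)+\partial(j,l)$, then $\Phi_{l,j}\Phi_{j,i}\in\CC^\times\Phi_{l,i}+J^{\partial(i,l)+1}$.
\end{itemize}
\end{lem}

\begin{proof}
The nilpotent element $(X_k-\zeta^{i_k})e(i)$ and, when $i_k-i_{k+1}=\pm1$, the element $\varphi_ke(i)$ lie in $\rad B$. To see this, let $L$ be a simple $B$-module with $e(i)L\neq0$, and let $v\in e(i)L$ be a common eigenvector of the $X_k$. By \eqref{span}, $L$ is spanned by the $\varphi_{j,i}v$. So $e(i)L=\CC v$, and the first element kills $L$. If $\varphi_kv\neq0$, then $\varphi_kv$ generates $L$, and hence $v\in\CC\varphi_k^2v$. But $\varphi_k^2v=0$ when $i_k-i_{k+1}=\pm1$, so the second element kills $L$ too.

Exactly $\partial(i,j)$ of the factors of $\varphi_{j,i}$ exchange letters differing by $\pm1$. So $(a)$ follows from \eqref{span} and \eqref{trace}. In $(b)$ no such pair is exchanged twice, so all the extra factors $\beta$ are invertible.
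\end{proof}

\begin{proof}[Proof of Theorem B$(ii)$]
The hypotheses allow us to choose a divisor $r$ of $\gcd(p,n)$ with $3\leq r<n$. Put $h=n/r\geq2$ and $G_0=h\ZZ/n\ZZ\subseteq G$, and let $\eta$ be a primitive $r$th root of unity.

\smallskip\noindent{\bf Step 1: five words.}
Define proper non-empty subsets of $\ZZ/n$ by
\[
P=-1+G_0,\qquad P^-=P\setminus\{-1\},\qquad P^+=P\cup\{-2\},\qquad P_s=P^-\cup\{sh-2\}\quad(s\in\ZZ/r).
\]
The set $P^-$ has at least two elements, all in the coset $P$. Each of $P$, $P^+$ and $P_s$ has at most one element outside this coset. It follows that, for $g\in\ZZ/n$,
\begin{equation}\label{sets}
\begin{gathered}
P^-\subseteq P+g\iff g\in G_0\iff P\subseteq P^++g,\\
P^-\subseteq P_s+g\iff g=0,\qquad\qquad P_s\subseteq P^++g\iff g=sh.
\end{gathered}
\end{equation}
In particular $P^-$ and $P^+$ have trivial stabilisers, and no two of $P^-,P,P^+,P_0,P_1$ are translates of each other.

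Choose words $i,j,i',l_0,l_1$ whose sets $D$ are $P^-,P,P^+,P_0,P_1$ respectively. The five corresponding idempotents of $A$ are orthogonal. Write $E=E(i)$ and $F=E(i')$, and put
\[
\mathcal X=FJ^2E/FJ^3E,\qquad\mathcal Y=EJ^2F/EJ^3F.
\]
For an idempotent $\varepsilon$, let $\mathcal X_\varepsilon\subseteq\mathcal X$ and $\mathcal Y_\varepsilon\subseteq\mathcal Y$ be the images of $FJ\varepsilon JE$ and $EJ\varepsilon JF$.

\smallskip\noindent{\bf Step 2: two families of lines.}
By Lemma~\ref{radical}, the algebra $Z=E(j)AE(j)/E(j)JE(j)$ is spanned by the $\Phi_{j+sh,j}$. It is therefore generated by a scalar multiple $z$ of $\Phi_{j+h,j}$ with $z^r=1$, and $z^s$ is a non-zero multiple of $\Phi_{j+sh,j}$. Lift the orthogonal idempotents $\frac1r\sum_s\eta^{-\kappa s}z^s$ of $Z$ to orthogonal idempotents $\varepsilon_\kappa\in E(j)AE(j)$. Define
\[
\rho_s=\Phi_{i',j}\,z^s\,\Phi_{j,i}\in\mathcal X,\qquad\rho'_s=\Phi_{i,j}\,z^{-s}\,\Phi_{j,i'}\in\mathcal Y\qquad(s\in\ZZ/r).
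\]
Since $\Phi_{i',j}=\Phi_{i'+sh,j+sh}$, Lemma~\ref{radical}$(b)$ shows that $\rho_s$ is a non-zero multiple of the class of $\Phi_{i'+sh,i}$. Likewise $\rho'_s$ is a non-zero multiple of the class of $\Phi_{i,i'+sh}$.

By \eqref{trace}, \eqref{sets} and Lemma~\ref{radical}, the following hold modulo $J^2$, for $s=0,1$:
\[
E(j)JE=Z\Phi_{j,i},\quad FJE(j)=\Phi_{i',j}Z,\quad E(l_s)JE=\CC\Phi_{l_s,i},\quad FJE(l_s)=\CC\Phi_{i'+sh,l_s}.
\]
The analogous statements hold in the opposite direction. Multiplying, we obtain
\begin{equation}\label{lines}
\mathcal X_{\varepsilon_\kappa}=\CC\sum_s\eta^{-\kappa s}\rho_s,\qquad\mathcal Y_{\varepsilon_\kappa}=\CC\sum_s\eta^{\kappa s}\rho'_s,\qquad\mathcal X_{E(l_s)}=\CC\rho_s,\qquad\mathcal Y_{E(l_s)}=\CC\rho_s',
\end{equation}
where $s=0,1$ in the last two formulas.

\smallskip\noindent{\bf Step 3: the $\rho_s$ with $s\neq0$ are linearly independent modulo $\CC\rho_0$.}
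Fix $s\neq0$. By \eqref{val} with $t=0$, the intertwiners can only enlarge $D$. So $M$ has a subquotient $N_s$ with basis
\[
\{v_l:P^-\subseteq D(l)\subseteq P^++sh\}.
\]
We check that $N_s$ is a $B$-module. If $b$ is the first letter of such a word $l$, then $b-1\in D(l)$ and $b\notin D(l)$. We have $D(l)\subseteq P\cup\{sh-2\}$, and $sh-1\in P^-\subseteq D(l)$. Hence $b-1\in P$, so $b\in G_0$ and $\zeta^b\in\Gamma$. As $z_0=1$, the diagonal operator $X_1$ satisfies the cyclotomic relation.

The filtration of $N_s$ by $|D(l)|$ has three layers. By \eqref{val}, each layer is a direct sum of simple modules, one for each value of $D(l)$. Hence $J^3N_s=0$. A summand $\varphi_{i'+s'h+g,\,i+g}$ of $\Phi_{i'+s'h,i}$ can act non-trivially on $N_s$ only if $P^-+g=P^-$ and $P^++s'h+g=P^++sh$. This forces $g=0$ and $s'=s$, and then the action is non-zero by \eqref{val}. Thus $\rho_{s'}$ acts non-trivially on $N_s$ if and only if $s'=s$, which proves the claim.

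\smallskip\noindent{\bf Step 4: conclusion.}
Suppose that $A$ is cellular. By Lemma~\ref{idem} there is an anti-automorphism $\theta$ fixing $E$, $F$, $E(l_0)$, $E(l_1)$ and every $\varepsilon_\kappa$. It induces an isomorphism $\mathcal X\to\mathcal Y$ which matches the subspaces in \eqref{lines}. Summing over $\kappa$, we see that it maps the span of the $\rho_s$ onto the span of the $\rho'_s$. It also maps $\CC\rho_0$ onto $\CC\rho_0'$.

We therefore obtain an isomorphism between the two quotients by these subspaces. The first has basis $\{\rho_s\}_{s\neq0}$ by Step 3, so the second has basis $\{\rho'_s\}_{s\neq0}$. In these bases the isomorphism preserves $\CC\delta_1$ and sends $\CC f_{-\kappa}$ to $\CC f_\kappa$. This contradicts Lemma~\ref{frame}.
\end{proof}

\subsection{The deformed algebra}
When $n$ is a prime or $4$, there is no divisor $r$ as above. We use modules for the generic fibre in place of the intermediate idempotents.

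\begin{proof}[Proof of Theorem B$(i)$]
If $\gcd(p,n)<n$, then $n$ is composite and larger than $4$, so the result follows from part $(ii)$ by base change. We may therefore assume that $n$ divides $p$, so that $G=\ZZ/n$. Let $\OO=\CC[[t]]$ and $K=\CC((t))$. The parameters are separated over $K$, so $B_K$ and its fixed-point algebra $A_K$ are semisimple.

Take $i=(0,1,\dots,n-1)$ and $i'=(n-1,\dots,1,0)$. Then
\[
D(i+g)=\{g-1\},\qquad D(i'+g)=(\ZZ/n)\setminus\{g-1\}.
\]
The idempotents $E=E(i)$ and $F=E(i')$ are orthogonal. Put $x_g=\Phi_{i'+g,i}\in FAE$ and $y_g=\Phi_{i,i'+g}\in EAF$.

Let $L$ be an $A_K$-module with $\dim EL=\dim FL=1$, on which both $FAE$ and $EAF$ act non-trivially. The action gives surjective $\OO$-linear maps
\[
\xi_L:FAE\to\OO,\qquad\xi'_L:EAF\to\OO.
\]
Their kernels are the intersections with $\Ann L$, and they are unique up to units. Let $\overline\xi_L$ and $\overline\xi{}'_L$ be their reductions modulo $t$.

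By \eqref{span} and \eqref{trace}, $FAE$ is spanned by the elements $x_g\Tr(fe(i))$ with $f\in\OO[X]$. The element $\Tr(fe(i))$ acts on $EL$ by a scalar congruent to $f(\zeta^{i_1},\dots,\zeta^{i_n})$ modulo $t$, whatever $L$ may be. Hence any linear combination of the $\overline\xi_L$ is determined by its values on the $x_g$. The same holds for the $\overline\xi{}'_L$ and the $y_g$. We use these values as coordinates, and compute them for $n+1$ modules.

\smallskip\noindent{\bf The modules $L_\kappa$.}
Since $n$ divides $p$, the space $M_K$ is a $B_K$-module. The operator $v_l\mapsto v_{l+1}$ commutes with $T_1,\dots,T_{n-1}$ and rescales $T_0$ by an element of $\Gamma$, so it commutes with $A$. Let $L_\kappa$ be its $\zeta^\kappa$-eigenspace. The spaces $EL_\kappa$ and $FL_\kappa$ are spanned by
\[
\textstyle\sum_g\zeta^{-\kappa g}v_{i+g}\qquad\text{and}\qquad\sum_g\zeta^{-\kappa g}v_{i'+g}
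\]
respectively. Write $\varphi_{i'+g,i}v_i=a_gv_{i'+g}$ and $\varphi_{i,i'+g}v_{i'+g}=b_gv_i$. With respect to the two spanning vectors, $x_g$ acts by $\zeta^{\kappa g}a_g$ and $y_g$ acts by $\zeta^{-\kappa g}b_g$.

By \eqref{val}, the valuation of $a_g$ is $0$ for $g\neq0$ and $1$ for $g=0$. The valuation of $b_g$ is $n-2$ for $g\neq0$ and $n-1$ for $g=0$. So the $0$th coordinates of $\overline\xi_{L_\kappa}$ and $\overline\xi{}'_{L_\kappa}$ vanish. After rescaling the other coordinates, independently of $\kappa$, we have
\begin{equation}\label{points}
\CC\overline\xi_{L_\kappa}=\CC f_\kappa,\qquad\CC\overline\xi{}'_{L_\kappa}=\CC f_{-\kappa},
\end{equation}
in the notation of Lemma~\ref{frame} with $r=n$ and $\eta=\zeta$.

\smallskip\noindent{\bf The module $V$.}
Let $V=V^\la$, where $\la$ has the partition $(2,1)$ in the component with parameter $1$, and one box in each component with parameter $\zeta^a$ for $2\leq a\leq n-2$. Its weights modulo $t$ are the words in which $0$ precedes both $1$ and $-1$, each with multiplicity one. These are the words $l$ with $-1\in D(l)$ and $0\notin D(l)$. Therefore
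\[
EV=e(i)V\qquad\text{and}\qquad FV=e(i'+1)V,
\]
and both spaces are one-dimensional. As $V$ is a simple $B_K$-module, \eqref{span} shows that $x_1$ and $y_1$ act non-trivially. The other $x_g$ and $y_g$ act as zero. So both $\overline\xi_V$ and $\overline\xi{}'_V$ span $\CC\delta_1$.

\smallskip
Now suppose that $A$ is cellular, and let $\theta$ be the anti-automorphism of Lemma~\ref{idem} fixing $E$ and $F$. As $A_K$ is semisimple, $\theta$ preserves the annihilator of every $A_K$-module. So $\xi'_L\circ\theta$ is a unit multiple of $\xi_L$ for each of our modules $L$. Modulo $t$, composition with $\theta$ is then a linear isomorphism from the span of the $\overline\xi{}'_L$ to the span of the $\overline\xi_L$. It preserves $\CC\delta_1$, and by \eqref{points} it sends $\CC f_{-\kappa}$ to $\CC f_\kappa$. This contradicts Lemma~\ref{frame}.
\end{proof}

\section{Cherednik algebras and the exceptional groups}

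Let $W\subset GL(\mathfrak h)$ and $\OO$ be as in Theorem C, and let $H$ be the Hecke algebra over $\OO$. It is free of rank $|W|$; see \cite{Et}. A choice of logarithms of the parameters determines a rational Cherednik algebra over $\OO$. We use the following facts about its category $\mathcal O$, from \cite[\S\S2, 4, 5]{GGOR} and \cite[\S5]{Rou}.
\begin{itemize}
\item It is a highest weight category over $\OO$, with standard modules $\Delta(E)$ and costandard modules $\nabla(E)$ for $E\in\operatorname{Irr}W$. In particular $\Ext^1(\Delta(E),\nabla(E'))=0$.
\item The {\sf KZ} functor is $\Hom(P,-)$ for a projective module $P$ with $\End(P)^{\rm op}\cong H$.
\item The reduction $\overline P$ of $P$ to the residue field $\CC$ is a tilting module.
\end{itemize}

\subsection{A duality}
Choose an orthonormal basis $\{y_i\}$ of $\mathfrak h$ for a symmetric form as in the definition of an involutory group, and let $\{x_i\}$ be the dual basis. Then $w^\top$ is the transposed matrix of $w$. Every character takes the same value on $w$ and $w^\top$, so these elements are conjugate.

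The only defining relation of the Cherednik algebra which involves the parameters is
\[
[y_i,x_j]=\delta_{ij}+\sum_sc_s\,(1-s)_{ji}\,s.
\]
Here $s$ runs over the reflections, and $c_s\in\OO$ depends only on the conjugacy class of $s$. Since $c_{s^\top}=c_s$, the assignment $x_i\leftrightarrow y_i$, $w\mapsto w^\top$ extends to an anti-involution $\dagger$. It fixes the Euler element.

Twist the graded dual of \cite[\S4.2]{GGOR} by $\dagger$. This gives an exact duality $\mathbb D$ on the $\OO$-free objects of $\mathcal O$. Each $E$ is self-dual with respect to $\top$, so $\mathbb D\Delta(E)\cong\nabla(E)$.

Let $\Bil(M,N)=\Hom(M,\mathbb DN)$ be the module of bilinear forms on $M\times N$ for which $\dagger$ is the adjoint. On $\Delta$-filtered modules it is exact in each variable, by the vanishing of $\Ext^1$. A form on $\Delta(E)\times\Delta(E')$ is determined by its restriction to $E\times E'$, and every $\top$-invariant form on $E\times E'$ extends. Therefore $\Bil(\Delta(E),\Delta(E'))=0$ for $E\not\cong E'$, while $\Bil(\Delta(E),\Delta(E))$ is free of rank one and consists of \emph{symmetric} forms. All of this also holds over the residue field.

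\begin{lem}\label{form}
There is a symmetric form $b\in\Bil(P,P)$ which induces an isomorphism $P\to\mathbb DP$.
\end{lem}

\begin{proof}
Over $\CC$, let $T\supseteq\Delta(E)$ be the indecomposable tilting module of highest weight $E$. Then $\mathbb DT\cong T$. The restriction map $\Bil(T,T)\to\Bil(\Delta(E),\Delta(E))$ is surjective and commutes with transposition. So some symmetric form on $T$ is non-zero on $\Delta(E)$.

The corresponding map $T\to\mathbb DT\cong T$ is non-zero on the highest composition factor, which has multiplicity one. It is therefore not nilpotent, and so it is invertible. Taking direct sums gives a non-degenerate symmetric form on $\overline P$.

As $P$ is projective, this form lifts to $P$, and we may symmetrise the lift. Nakayama's lemma, applied to each generalised Euler eigenspace, shows that the resulting map $P\to\mathbb DP$ is an isomorphism.
\end{proof}

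\subsection{Cellularity}

\begin{proof}[Proof of Theorem C]
Regard $P$ as a right $H$-module. Define an anti-involution of $H$ by $b(xa,y)=b(x,ya^*)$. The map sending $a$ to the form $b_a(x,y)=b(xa,y)$ is a bijection $H\to\Bil(P,P)$, and
\[
b_{a^*}(x,y)=b_a(y,x),\qquad b_{uav^*}(x,y)=b_a(xu,yv)\qquad(a,u,v\in H).
\]

List $\operatorname{Irr}W$ as $E_1,\dots,E_N$, in decreasing order for a total refinement of the highest weight order. There is a filtration $0=P_0\subseteq\dots\subseteq P_N=P$ with $P_k/P_{k-1}\cong\Delta(E_k)\otimes_\OO M_k$ and $M_k$ free. It is $H$-stable, because $\Hom(\Delta(E_k),\Delta(E_{k'}))=0$ for $k<k'$.

Let $I_k=\Bil(P/P_{k-1},P/P_{k-1})$. By the formulas above, $I_k$ is a $*$-stable ideal of $H$. There are no non-zero forms between $\Delta$-filtered modules with no standard factor in common. Hence $I_k=\Bil(P/P_{k-1},P)$, and exactness gives bimodule isomorphisms
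\[
I_k/I_{k+1}\cong\Bil(P_k/P_{k-1},P)\cong\Bil(P_k/P_{k-1},P_k/P_{k-1})\cong M_k^\vee\otimes M_k^\vee .
\]
The composite is restriction of forms. Since the form on $\Delta(E_k)$ is symmetric, $*$ acts on this quotient by exchanging the factors.

Choose a basis of $M_k^\vee$, and lift the tensors of pairs of basis vectors to $I_k$. As $2$ is invertible, the lifts can be chosen compatibly with $*$. Together they form a cellular basis of $H$. The $k$th cell module is
\[
M_k^\vee\cong\Bil(P,\Delta(E_k))=\Hom(P,\nabla(E_k))={\sf KZ}(\nabla(E_k)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary D]
By \cite{BG}, a finite group is involutory for the anti-involution $\top$ exactly when the sum of its character degrees equals the number of elements with $w^\top=w$. This holds for $G(\ell,p,n)$ with matrix transposition when $\gcd(p,n)\leq2$ \cite{Cas}. It holds, for a suitable $\top$, for each exceptional group other than $G_{27}$, $G_{29}$ and $G_{34}$. This last fact was verified by computer in \cite{Mar}; see also \cite{MM}.

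For these groups, any choice of invertible parameters in $\CC[[t]]$ defines a homomorphism $\OO\to\CC[[t]]$ from one of the rings in Theorem C. Cellularity follows by base change. The remaining groups are the $G(\ell,p,n)$ with $\gcd(p,n)\geq3$, to which Theorem~B$(i)$ applies.
\end{proof}

\end{document}
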